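# Nearly equal distances in the plane: the second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take $n$ points in the plane with mutual distances at least $1$, and count the pairs whose distance lies in one of $k$ intervals $[t_\ell,t_\ell+w]$. Erdős, Makai and Pach proved that for fixed $w$ there are at most $n^2/4+C_{k,\delta,w}\,n$ such pairs, provided that no $t_\ell$ is within relative error $\delta$ of a sum of two smaller ones. We show that for all $w\ge1$ the excess over $n^2/4$ is $O(kw^2n+k^4w^4/\delta)$, with an absolute constant, and that both terms are attained. For $w<3/5$, small $\delta$ and large $n$, the maximum is exactly $\lfloor n^2/4\rfloor+(k-1)(n-k)$. For unit intervals the coefficient of $n$ is at most $3(k-1)$, which is sharp for $k=2$. We also prove a bound with a linear error term in every dimension.

## 1. Introduction

A finite set $P\subset\mathbb R^d$ is *separated* if $|pq|\ge1$ for all distinct $p,q\in P$, where $|pq|$ is the distance of $p$ and $q$. Throughout, $n=|P|$. Given $1\le t_1<\dots<t_k$ and $w>0$, put
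$$I=\bigcup_{\ell=1}^k[t_\ell,t_\ell+w],\qquad h=\max\{w,1\}.$$
Let $G$ be the graph on $P$ that joins $p$ and $q$ when $|pq|\in I$, and let $e(P)$ be its number of edges. The letter $C$ denotes a positive constant whose value may change from line to line. Constants, including those implied by $O,\Omega,\Theta$, are absolute unless they carry subscripts.

Erdős [E] asked how often one distance can occur among $n$ points in the plane. The problem is open. The lower bound was recently raised above $n^{1.014}$ for infinitely many $n$ [O1], [Sa], and a power saving over the bound $O(n^{4/3})$ of [SST] is announced in [O2].

The version for nearly equal distances in separated sets is better understood. For one unit interval and large $n$, Erdős, Makai, Pach and Spencer [EMPS] showed that the maximum of $e(P)$ is the Turán number $(1-1/d)n^2/2-O_d(1)$. In the plane it is attained by two distant parallel columns of points. For $k$ unit intervals in the plane, [EMP1] gives the maximum $(1-1/(k+1))n^2/2+o(n^2)$, with lower bound coming from $t_\ell=\ell t$. Two intervals in $\mathbb R^d$ were treated in [EMP2], and the diameter of sets with many nearly equal distances in [PRV].

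Frankl and Kupavskii [FK] dealt with all $k$ and $d$. They call a set *$(d-1,\alpha)$-flat* if through each of its points $q$ there is a hyperplane making an angle at most $\alpha$ with every line from $q$ to another point of the set. Let $N_k(d)$ be the largest $N$ such that, for all $\alpha,\varepsilon>0$, some separated $(d-1,\alpha)$-flat set of $N$ points in $\mathbb R^d$ has all its distances in $k$ intervals of length $\varepsilon$. They proved that the maximum of $e(P)$ for $k$ unit intervals is $(1-1/N_k(d))n^2/2+o(n^2)$. They found it exactly, for large $n$, when $k\le3$ or $d\ge d(k)$.

Our starting point is the paper [EMP3] of Erdős, Makai and Pach. For $\delta\in(0,1)$ it considers the hypothesis
$$t_l\notin\big[(1-\delta)(t_i+t_j),\ t_i+t_j+2w\big]\qquad\text{whenever } 1\le i\le j<l\le k. \tag{H}$$
(It is stated there for $w=1$. The rescaling used there for longer intervals leads to this form.) Their theorem says that in the plane (H) implies $e(P)\le n^2/4+C_{k,\delta,w}\,n$ for large $n$. The constant comes from a Ramsey argument and is not specified. They also give examples with $n^2/4+(k-1)n-O_k(1)$ pairs for arbitrarily small $w$. Their four problems ask about a weaker hypothesis, about intervals that grow with $n$, about systems $(t_1,\dots,t_k)$ far from $(t,2t,\dots,kt)$, and about higher dimensions.

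We determine how the excess over $n^2/4$ depends on $k$, $w$ and $\delta$. This answers the first two problems. We also answer the fourth, and prove the conjecture in the third up to $O(n)$, while showing that its exact form is false.

Several ingredients are borrowed. Confining a vertex of a triangle to two annuli, and the two cases of Lemma 2, come from [EMP3]. Lemma 1 is a discrete version of the familiar estimate for the intersection of two thin annuli, cf. [W]. The use of determinants of unit vectors and of spherical shells in Lemma 3 comes from [EMP2]. Step 4 is a standard stability argument, cf. [Si].

## 2. The theorems and some problems

The *excess* of a planar set $P$ is $e(P)-\lfloor n^2/4\rfloor$. Let $E=E(n,k,w,\delta)$ be the largest excess of a separated set of $n$ points in the plane, over all $t_1,\dots,t_k$ satisfying (H).

**Theorem 1.** *There are absolute constants $c_0,C>0$ such that the following holds for all $n,k\ge1$, $w\ge1$ and $\delta\in(0,1)$.*

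*(a) We have*
$$E\le C(k-1)w^2n+Ck^4w^4/\delta .$$
*If $n\ge Ck^2w^2/\delta$, then $E\le C(k-1)w^2n$.*

*(b) Let $\delta\le1/16$. If $n\ge Ckw^2$, then $E\ge c_0(k-1)w^2n$. If $k\ge3$ and $3\le n\le c_0k^2w^2/\delta$, then $E\ge c_0\min\{n^2,k^4w^4/\delta\}$.*

*Thus, for $k\ge3$ and $\delta\le1/16$,*
$$E=\begin{cases}\Theta\big(\min\{n^2,\ k^4w^4/\delta\}\big)&\text{if }3\le n\le c_0k^2w^2/\delta,\\[2pt] \Theta(kw^2n)&\text{if }n\ge Ck^2w^2/\delta.\end{cases}$$

In particular, the constant of [EMP3] can be taken linear in $k$ and independent of $\delta$. For $w\le1$ we can say more.

**Theorem 2.** *Fix $k\ge2$ and $\delta\in(0,1)$.*

*(a) Let $0<w<3/5$ and $n\ge n_{k,\delta,w}$. Then*
$$(k-1)n-O_k(1)\le E\le(k-1)(n-k),$$
*and the upper bound is attained if $\delta<w/(3k^2)$.*

*(b) Let $w=1$. Then*
$$(5k/2-2)\,n-O_k(1)\le E\le3(k-1)n+O_{k,\delta}(1).$$
*In particular, $E=3n+O_\delta(1)$ for $k=2$.*

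For distinct points $q,u_1,\dots,u_d\in\mathbb R^d$, let $\sigma(q;u_1,\dots,u_d)$ be the absolute value of the determinant of the unit vectors $(u_i-q)/|u_iq|$. For $d=2$ this is $\sin\angle u_1qu_2$. Call a set *$\theta$-flat* if $\sigma<\theta$ for every choice of $d+1$ of its points, in every order.

**Theorem 3.** *Let $s\ge d\ge2$, $\theta>0$ and $L\ge0$. Suppose that no $\theta$-flat set of $s+1$ points in $\mathbb R^d$ has all its distances in $I\cap[L,\infty)$. Then every separated set $P\subset\mathbb R^d$ satisfies*
$$e(P)\le\Big(1-\frac1s\Big)\frac{n^2}2+C_d\left(\binom sd\frac{k^dh^d}{\theta}+L^d\right)n .$$

**Corollary.** *Let $P\subset\mathbb R^d$ be separated, $d\ge2$, $\alpha\in(0,\pi/2)$ and $\delta\in(0,1)$.*

*(a) If no $(d-1,\alpha)$-flat set of $d+1$ points has all its distances in $I$, then $e(P)\le(1-1/d)n^2/2+C_{d,k,\alpha}h^dn$.*

*(b) If $d=2$, $k\ge2$ and $|t_\ell/t_1-\ell|>\delta$ for some $\ell$, then $e(P)\le(1-1/k)n^2/2+C_{k,\delta}h^2n$.*

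*(c) For arbitrary $t_1,\dots,t_k$ we have $e(P)\le(1-1/N_k(d))n^2/2+C_{d,k}h^dn$.*

For unit intervals, part (c) replaces the error term $o(n^2)$ of [FK] by $O(n)$.

**Remark 1.** Problem 1 of [EMP3] asks whether the gap $\delta(t_i+t_j)$ in (H) can be replaced by $C(t_i+t_j)^\gamma$ with $\gamma<1$. It cannot. For $k\ge3$, $w=1$ and $\delta=(400n)^{-2}$, Step 11 gives $\lfloor n^2/3\rfloor$ pairs with (H) valid and $t_1$ arbitrarily large. For large $t_1$ these examples satisfy the proposed hypothesis.

**Remark 2.** Problem 2 of [EMP3] asks about $w=w(n)\to\infty$. Fix $k\ge2$ and $\delta\le1/16$. By Theorem 1, the main term $n^2/4$ persists for every $w=o(\sqrt n)$, and the largest excess is then of order exactly $w^2n$.

**Remark 3.** In Problem 3 of [EMP3] it is conjectured that, under the hypothesis of Corollary (b) with $w=1$, a certain set of $k$ columns is extremal. That set has $(1-1/k)n^2/2+2n-O_k(1)$ pairs. Corollary (b) confirms this value up to $O(n)$. The exact conjecture fails, since Step 12 improves $2n$ to $(2+2/k)n$.

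**Remark 4.** Corollary (a) answers Problem 4 of [EMP3], with the measure of degeneracy suggested there. That problem speaks of edge lengths equal to the $t_\ell$, whereas we use lengths in $I$. Such a change is needed even in the plane: for $(t_1,t_2,t_3)=(2T,3T,5T+1/2)$, $w=1$ and $T$ large, no nearly degenerate triangle has sides among the $t_\ell$, but three columns give $\lfloor n^2/3\rfloor$ pairs.

**Problem A.** Theorem 2(b) does not determine the coefficient of $n$ for $k\ge3$. What is it? The bound $3/5$ in Theorem 2(a) cannot be raised, by Step 12.

**Problem B.** Is the error term in Corollary (c) needed when $w=1$ and $n$ is large?

## 3. The proofs of the theorems

The *label* $\ell(pq)$ of an edge of $G$ is the least $\ell$ with $|pq|\le t_\ell+w$. Then $|pq|\in[t_\ell,t_\ell+w]$, and the label is a nondecreasing function of the length. Triangles may be degenerate. Except in Steps 3, 9 and 10, we work in the plane.

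**1. Two annuli.** For distinct $q,u,v\in P$, let $\mu(q;u,v)$ be the number of $q'\in P$ with
$$\big||q'u|-|qu|\big|\le h\quad\text{and}\quad\big||q'v|-|qv|\big|\le h .$$
We write $\mu(q)$ when the triangle is clear. The following observation will be used repeatedly.

$(*)$ *Fix $u,v$ and $M$. Among the common neighbours $q$ of $u$ and $v$ with prescribed labels $\ell(qu),\ell(qv)$, at most $M$ satisfy $\mu(q;u,v)\le M$. Without prescribing the labels, at most $k^2M$ do.*

Indeed, if one such $q$ exists, then $\mu(q;u,v)$ counts every common neighbour with the same two labels.

**Lemma 1.** *Let $x,y,z\in P$ form a triangle with sides $a\le b\le c$, where $a=|xy|$. Put $g=a+b-c$. Then*
$$\mu(x),\mu(y)\le Ch^2\sqrt{\frac{a+h}{g+h}},\qquad \mu(z)\le\frac{Ch^2(b+h)}{\sqrt{(a+h)(g+h)}} .$$

*Proof.* Note that $0\le g\le a$ and $c\le2b$. Put $\psi=h/\sqrt{(a+h)(g+h)}$. Let $q$ be the vertex under consideration, let $u\in\{x,y\}\setminus\{q\}$, and let $v$ be the third vertex. Write $r=|uq|$, $D=|uv|$ and $\varphi=\angle quv$. Then $ac/2\le rD\le ac$.

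We claim that all points $q'$ counted by $\mu(q)$ lie within distance $h$ of two arcs of length $O(r\psi)$ on the circle of radius $r$ about $u$. If $a\le2h$, then $\psi\ge1/3$ and the claim is trivial. So let $a>2h$, and put $r'=|uq'|$ and $\varphi'=\angle q'uv$. The law of cosines gives
$$2rD(\cos\varphi'-\cos\varphi)=(r'^2-r^2)-(|vq'|^2-|vq|^2)-2(r'-r)D\cos\varphi' .$$
The right side is at most $8hc$ in absolute value, so $|\cos\varphi'-\cos\varphi|\le8h/a$.

By Heron's formula, the area $S$ of $xyz$ satisfies $16S^2\ge2c\cdot c\cdot a\cdot g$. Hence $\sin\varphi=2S/(rD)\ge\sqrt{g/(2a)}$. Put $\beta=|\varphi-\varphi'|/2$. As $\varphi,\varphi'\in[0,\pi]$,
$$\frac{8h}{a}\ge2\sin\beta\,\sin\frac{\varphi+\varphi'}2\ge2\sin\beta\cdot\max\Big\{\frac{\sin\varphi}2,\ \sin\beta\Big\}.$$
Therefore $\beta\le C\min\{h/\sqrt{ag},\sqrt{h/a}\}\le C\psi$, which proves the claim.

Since $P$ is separated, comparing areas gives $\mu(q)\le Ch(r\psi+h)$. We have $h\le(a+h)\psi$, because $g\le a$. Finally, $r=a$ if $q\in\{x,y\}$, and $r\le2b$ if $q=z$. ∎

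**2. The triangles of $G$.**

**Lemma 2.** *There is an absolute constant $C_0\ge1$ with the following property. Assume (H), and let the triangle of Lemma 1 be a triangle of $G$.*

*(i) We have $\mu(x),\mu(y)\le C_0h^2/\sqrt\delta$.*

*(ii) If $\ell(xz)\ne\ell(yz)$, then $\mu(z)\le C_0h^2/\delta$, and both $\mu(x)\mu(z)$ and $\mu(y)\mu(z)$ are at most $C_0h^4/\delta$.*

*(iii) If $\ell(xz)=\ell(yz)$, then $\mu(x),\mu(y)\le C_0h^2$ and $\mu(z)\le C_0h^2(b+h)/(a+h)$. In particular, $\mu(z)\le2C_0h^2$ if all three labels agree.*

*Proof.* Let $i\le j\le l$ be the labels of the sides $a,b,c$.

Suppose that $j<l$. Since $t_l\le c\le a+b\le t_i+t_j+2w$, hypothesis (H) forces $t_l<(1-\delta)(t_i+t_j)$. So $c\le(1-\delta)(a+b)+h$, that is, $g+h\ge\delta(a+b)$. Together with $g\ge0$, this gives
$$\delta(b+h)/2\le g+h\le a+h\le b+h .$$
Lemma 1 now yields (i) and (ii).

If $j=l$, then $c-b\le h$. So $g+h\ge\max\{a,h\}\ge(a+h)/2$, and Lemma 1 yields (i) and (iii). ∎

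**3. Spherical shells.**

**Lemma 3.** *Let $P\subset\mathbb R^d$ be separated, and fix $u_1,\dots,u_d\in P$. At most $C_dk^dh^d/\theta$ common neighbours $q$ of these points satisfy $\sigma(q;u_1,\dots,u_d)\ge\theta$.*

*Proof.* We may assume that the $u_i$ are affinely independent. The map $\Phi(p)=(|pu_1|,\dots,|pu_d|)$ is then at most two-to-one. The absolute value of its Jacobian is
$$\sigma(p)=\frac{|\det(u_1-p,\dots,u_d-p)|}{\prod_i|pu_i|}.$$
Let $q$ be one of the points to be counted, and consider the open ball of radius $1/2$ about $q$. The determinant is an affine function of $p$, so on some half of this ball the numerator is at least its value at $q$. The denominator is at most $(3/2)^d$ times its value at $q$. So $\sigma\ge(2/3)^d\theta$ on that half-ball.

These half-balls are disjoint, and $\Phi$ maps them into $(I+[-\frac12,\frac12])^d$, a set of volume at most $(2kh)^d$. By the area formula, their total volume is at most $2(3kh)^d/\theta$. ∎

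**4. Reduction to an almost complete bipartite graph.** In Steps 4–8 we assume (H). Put $m=C_0k^2h^2/\sqrt\delta$.

By $(*)$ and Lemma 2(i), for each edge $uv$ there are at most $m$ triangles $uvq$ in which $q$ is an endpoint of a shortest side. So $G$ has at most $m\,e(P)$ triangles. Since a shortest side has two endpoints, it also follows that
$$\text{every vertex lies in at most } mn \text{ triangles.}\tag1$$
Three times the number of triangles is at least
$$\sum_{uv\in G}(\deg u+\deg v-n)\ge\frac{4e(P)^2}{n}-e(P)\,n .$$
Hence the excess of $P$ is at most $mn$. The same bound applies to subsets of $P$.

Fix $\eta\in(0,10^{-3}]$. Suppose that $n\ge10m/\eta$ and that the excess is nonnegative. As long as the current number $n'$ of points exceeds $n/2$ and some point has degree less than $(1/2-\eta)n'$, delete that point. Each deletion raises the excess by more than $\eta n'-1/2\ge\eta n/4$. After $n/2$ deletions the excess would be at least $\eta n^2/8>mn$, which is impossible. So the process stops with $n'>n/2$.

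The upper bounds in Theorems 1 and 2 are nondecreasing in $n$, so it suffices to prove them for the remaining set. Thus we assume from now on that
$$\deg u\ge(1/2-\eta)n\ \text{ for all }u\in P,\qquad m\le\eta n/5 .$$

Choose a set $B_0$ of $\lceil(1/2-\eta)n\rceil\le n/2$ neighbours of one vertex, and let $A_0=P\setminus B_0$. By (1), $B_0$ spans at most $mn$ edges. So the number of nonadjacent pairs in $A_0\times B_0$ is at most
$$2\eta n|B_0|+2mn\le1.4\,\eta n^2 .$$
Suppose that a vertex has $n_1$ neighbours in $A_0$ and $n_2$ in $B_0$. By (1), $n_1n_2\le1.4\,\eta n^2+mn\le1.6\,\eta n^2$. As $\max\{n_1,n_2\}\ge n/5$, we get $\min\{n_1,n_2\}\le8\eta n$.

Let $A$ be the set of vertices with $n_1\le8\eta n$, and let $B=P\setminus A$. A vertex of $A$ is adjacent to all but $9\eta n$ points of $B_0$, and a vertex of $B$ to all but $10\eta n$ points of $A_0$. Each vertex of $A\cap B_0$ or $B\cap A_0$ lies in at least $n/3$ nonadjacent pairs of $A_0\times B_0$. So each of these two sets has at most $5\eta n$ points. Consequently,
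$$|A|,|B|\ge n/3,\quad\text{and each vertex is adjacent to all but }15\eta n\text{ points of the other class.}\tag2$$
Edges and neighbours within one class will be called *inner*. The excess is at most the number of inner edges.

**5. Proof of Theorem 1(a).** Put $M=\eta n/k^2$, so that $M\ge5C_0h^2/\sqrt\delta$. Fix a vertex $x$, say in $A$, and let $y$ be an inner neighbour of $x$. By (2) and $(*)$, all but $31\eta n\le|B|/2$ points $z\in B$ have the property
$$z\text{ is adjacent to }x\text{ and }y,\quad\text{and}\quad\mu(z;x,y)>M .\tag3$$
Hence one point $z$ satisfies (3) for at least half of the inner neighbours $y$ of $x$. We count these $y$. For each of them, Lemma 2(i) shows that $xy$ is the shortest side of $xyz$.

If $\ell(yz)=\ell(xz)$, then Lemma 2(iii) gives $\ell(xy)<\ell(xz)$ and $\mu(y;x,z)\le C_0h^2$. By $(*)$ there are at most $(k-1)C_0h^2$ such $y$.

If $\ell(yz)\ne\ell(xz)$, then Lemma 2(ii) gives $\mu(y;x,z)\le C_0h^4/(\delta M)$. By $(*)$ there are at most $C_0k^4h^4/(\eta\delta n)$ such $y$. By Lemma 2(ii) again, there are none if $M\ge C_0h^2/\delta$.

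So the number of inner neighbours of any vertex is at most
$$2C_0(k-1)h^2+\frac{2C_0k^4h^4}{\eta\delta n},\tag4$$
and the second term can be omitted if $n\ge C_0k^2h^2/(\eta\delta)$. Taking $\eta=10^{-3}$ and summing over the vertices proves both assertions when the original set has at least $10m/\eta$ points. For smaller sets the excess is at most $n^2\le Ck^4h^4/\delta$, and the second assertion does not apply. ∎

**6. Straightening the inner neighbourhoods.** In Steps 6–8, $k\ge2$, $\delta$ and $w\le1$ are fixed, and $n$ is large. Put $\Delta=2C_0(k-1)$, and use Step 4 with $\eta=10^{-3}/(\Delta+1)$. By (4), each vertex $x$ has at most $\Delta$ inner neighbours. Let $N[x]$ consist of $x$ and its inner neighbours.

Let $\varepsilon>0$ be sufficiently small in terms of $w$, and put $M_0=\max\{3C_0/\delta,\ C_0/\varepsilon\}$. Call a point $z$ of the other class *good for $x$* if it is adjacent to all of $N[x]$, and $\mu(z;x,y)>M_0$ for each inner neighbour $y$ of $x$. By (2), all but $0.015\,n$ points of the other class are adjacent to all of $N[x]$. By $(*)$, at most $K:=\Delta k^2M_0$ of those fail to be good.

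Let $z$ be good for $x$. By Lemma 2, every inner neighbour $y$ of $x$ satisfies
$$\ell(xy)<\ell(xz)=\ell(yz),\qquad|xy|\le\varepsilon|xz| .\tag5$$
Choose coordinates with $x=(0,0)$ and $z=(0,-R)$. For $y=(\rho\sin\varphi,\ \rho\cos\varphi-R)$ in the disc of radius $\varepsilon R$ about $x$, where $\rho=|yz|$ and $|\varphi|<\pi/2$, define
$$F(y)=(\xi,\zeta)=\big(2\sqrt{R\rho}\,\sin(\varphi/2),\ \rho-R\big).$$
The law of cosines gives $|F(y)|=|xy|$. After scaling to $R=1$, $F$ is a fixed smooth map whose derivative at the origin is the identity. Hence, on this disc,
$$F(y)-F(y')=y-y'+O(\varepsilon)|yy'| .\tag6$$
By (5), the $\zeta$-coordinates of $F(N[x])$ lie in an interval $J$ of length $w$ containing $0$.

Sort the images of the inner neighbours $y$ according to $\ell(xy)$ and the sign of $\xi$, counting $0$ as positive. This gives at most $2(k-1)$ sets, which we call *windows*. The points of one window have mutual distances at least $1-O(\varepsilon)$. Their norms are at least $1$ and differ by at most $w$. By symmetry we consider only windows with $\xi\ge0$, and write their points as $q_i=(\xi_i,\zeta_i)$ with $0\le\xi_1\le\xi_2\le\cdots$.

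**7. The upper bound in Theorem 2(a).** Let $w<3/5$ and $\gamma=\sqrt{1-w^2}>4/5$. If a window had two points, then $\xi_2-\xi_1\ge\gamma-O(\varepsilon)$ and
$$|q_1|-\xi_1\le|q_1|-\sqrt{|q_1|^2-w^2}\le1-\gamma .$$
This would give $|q_2|-|q_1|\ge2\gamma-1-O(\varepsilon)>w$, a contradiction. So each window has at most one point. Note also that $|\xi|\ge\frac45|xy|$ for each inner neighbour $y$.

Next we find a direction that serves all $x\in A$. By Lemma 3 there is a constant $K'$, independent of $n$, such that any two points $u,v$ have at most $K'$ common neighbours $q$ with $\sin\angle uqv\ge\varepsilon$. By (2), there are at least $n^2/10$ edges between $A$ and $B$. Averaging over them gives an edge $x_0z_0$, with $x_0\in A$, such that at most $10K'$ neighbours $z$ of $x_0$ satisfy $\sin\angle zx_0z_0\ge\varepsilon$.

For each $x\in A$ we can therefore choose a point $z$ that is good for $x$, is adjacent to $x_0$, and satisfies $\sin\angle zx_0z_0<\varepsilon$ and $\sin\angle xzx_0<\varepsilon$. The line $xz$ then makes an angle $O(\varepsilon)$ with the line $x_0z_0$.

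Let $\nu$ be a unit normal of $x_0z_0$. Orient the first coordinate axis in Step 6 so that it is close to $\nu$. By (6),
$$\langle y-x,\nu\rangle=\xi+O(\varepsilon)|xy|$$
for each inner neighbour $y$, and this has the same sign as $\xi$. So if $A$ is ordered by $\langle\cdot,\nu\rangle$, each vertex has at most $k-1$ later inner neighbours. Thus $A$ spans at most
$$\sum_{i=0}^{|A|-1}\min\{i,k-1\}=(k-1)|A|-\binom k2$$
edges. The same holds for $B$, so the excess is at most $(k-1)(n-k)$. ∎

**8. The upper bound in Theorem 2(b).** Let $w=1$. We first show that for three points of one window,
$$\text{if }\zeta_1,\zeta_2,\zeta_3\text{ lie in an interval of length }0.7,\text{ then }|\zeta_1|>0.8\text{ and }|q_1|<2 .\tag7$$
Indeed, $\xi_3-\xi_1\ge2\sqrt{0.51}-O(\varepsilon)\ge1.42$ and $\xi_3\le|q_1|+1$. So $\xi_1\le|q_1|-0.42$, and therefore $1\ge\zeta_1^2\ge0.84|q_1|-0.1764$. Since $|q_1|\ge1$, both conclusions follow.

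*A window has at most four points.* By symmetry, let $J=[-\tau,1-\tau]$ with $0\le\tau\le1/2$. By (7), at most two points have $\zeta\in[-\tau,0.7-\tau]$. Suppose that three points have $\zeta\in[0.7-\tau,1-\tau]$. Then $\xi_3-\xi_1\ge2\sqrt{0.91}-O(\varepsilon)\ge1.9$ and $\zeta_3^2-\zeta_1^2\ge-0.51$. Using $|q_1|\le\xi_1+1$, we get
$$|q_3|^2-|q_1|^2\ge3.8\,\xi_1+3.1>2|q_1|+1 .$$
This contradicts $|q_3|\le|q_1|+1$.

So every vertex has at most $8(k-1)$ inner neighbours. Call a vertex *wide* if it has more than $4(k-1)$. If $x$ is wide and $z$ is good for $x$, then there are $y_1,y_2\in N[x]$ with
$$|y_1y_2|\le3,\qquad|y_2z|-|y_1z|>0.7 .\tag8$$
To see this, take three points in one window. If two of their $\zeta$-coordinates differ by more than $0.7$, use those two points; their $\xi$-coordinates differ by at most $2$. Otherwise use $q_1$ and the origin, by (7). In either case (6) gives (8).

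*Let $x\in A$ and $x'\in B$ be wide. Then some point of $N[x']$ is not good for $x$, or some point of $N[x]$ is not good for $x'$.* Suppose otherwise. Apply (8) to $x$ with $z=x'$, obtaining $y_1,y_2$, and to $x'$ with $z=x$, obtaining $y_1',y_2'$. By (5), $N[x]$ and $N[x']$ lie in the discs of radius $\varepsilon|xx'|$ about $x$ and $x'$. For $p$ and $p'$ in these discs, the two gradients of $|pp'|$ are constant up to $O(\varepsilon)$. Hence
$$|y_2y_2'|-|y_1y_2'|=|y_2x'|-|y_1x'|+O(\varepsilon),\qquad|y_1y_2'|-|y_1y_1'|=|xy_2'|-|xy_1'|+O(\varepsilon).$$
Adding these gives $|y_2y_2'|-|y_1y_1'|>1.4-O(\varepsilon)>1$. But (5) gives $\ell(y_iy_i')=\ell(xy_i')=\ell(xx')$ for $i=1,2$, a contradiction.

Let $A$ and $B$ contain $n_A$ and $n_B$ wide vertices, where we may assume $n_A\ge n_B$. Let $Z$ be the number of nonadjacent pairs in $A\times B$. Then
$$e(P)\le|A||B|-Z+2(k-1)n+2(k-1)(n_A+n_B).\tag9$$
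Consider the wide pairs $(x,x')$ for which all pairs in $N[x]\times N[x']$ are adjacent. By the preceding paragraph and the definition of $K$, there are at most $K(\Delta+1)(n_A+n_B)$ of them. A nonadjacent pair lies in at most $(\Delta+1)^2$ of the products $N[x]\times N[x']$. Therefore
$$Z\ge\frac{n_A\big(n_B-2K(\Delta+1)\big)}{(\Delta+1)^2}.$$
If $n_B\ge2K(\Delta+1)+4(k-1)(\Delta+1)^2$, then $Z$ is at least the last term of (9), and the excess is at most $2(k-1)n$. Otherwise that term is at most $2(k-1)|A|+O_{k,\delta}(1)$, and we finish with
$$|A||B|+2(k-1)|A|\le n^2/4+(k-1)n+(k-1)^2.\qquad∎$$

**9. Proof of Theorem 3.** Delete the edges shorter than $L$. By a volume argument there are at most $(3L)^dn$ of them. Suppose that $(1-1/s)n^2/2+X$ edges remain, with $X>0$. Let $K_j$ be the number of $j$-cliques of the remaining graph.

No $(s+1)$-clique is $\theta$-flat, so each contains points $q,u_1,\dots,u_d$ with $\sigma(q;u_1,\dots,u_d)\ge\theta$. Assign the clique to the $s$-clique obtained by removing $q$. Lemma 3 gives
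$$K_{s+1}\le C_d\binom sd\frac{k^dh^d}{\theta}\,K_s .\tag{10}$$

The Moon–Moser inequality ([MM], [L, Problem 10.40]) states that in any graph on $n$ vertices, if $j\ge2$ and $K_j>0$, then
$$\frac{K_{j+1}}{K_j}\ge\frac1{j^2-1}\Big(j^2\frac{K_j}{K_{j-1}}-n\Big).$$
Write $K_2=(1-\gamma)n^2/2$, so that $\gamma=1/s-2X/n^2$. Induction gives $K_{j+1}/K_j\ge n(1-j\gamma)/(j+1)>0$ for $1\le j\le s$. In particular $K_{s+1}/K_s\ge X/n$. Comparing this with (10) proves the theorem. ∎

**10. Proof of the Corollary.** A $\theta$-flat set is $(d-1,\alpha)$-flat when $\theta=\sin^{d-1}\alpha$. Indeed, suppose that the latter condition fails at $q$. Then we can choose $u_1,\dots,u_d$ in turn so that each line $qu_i$, $i\ge2$, makes an angle greater than $\alpha$ with the span of the earlier ones. This gives $\sigma>\sin^{d-1}\alpha$. So (a) is Theorem 3 with $s=d$ and $L=0$.

For (c), let $s=N_k(d)$; a regular simplex shows that $s\ge d$. Choose $\alpha,\varepsilon\in(0,1)$ such that no separated $(d-1,\alpha)$-flat set of $s+1$ points has its distances in $k$ intervals of length $\varepsilon$. Scaling by $1/L$ shows that Theorem 3 applies with $L=h/\varepsilon$ and $\theta=\sin^{d-1}\alpha$.

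For (b), take $s=k$, $\theta=\frac1{10}\sqrt{\delta/k}$ and $L=10kh/\delta$. Suppose that a $\theta$-flat set of $k+1$ points has its distances in $I\cap[L,\infty)$. Any two of its connecting lines make an angle at most $2\arcsin\theta$. Number the points $p_0,\dots,p_k$ in the order of their projections to one of these lines. With $\gamma=\cos(4\arcsin\theta)\ge1-\delta/(5k)$, we have for $i<j<l$
$$|p_ip_l|\ge|p_ip_j|+\gamma|p_jp_l|,\qquad|p_ip_l|\ge|p_jp_l|+\gamma|p_ip_j| .$$
Since $\gamma L>w$, the labels strictly increase along both sequences
$$p_0p_1,\dots,p_0p_k\qquad\text{and}\qquad p_1p_2,\dots,p_1p_k,\ p_0p_k .$$
So $\ell(p_0p_j)=j$ and $\ell(p_1p_{j+1})=j$. In particular $t_1\ge L-w\ge9kh/\delta$.

For $1\le j<k$, the difference $|p_0p_{j+1}|-|p_1p_{j+1}|$ lies in $[\gamma t_1,t_1+w]$. Hence
$$|t_{j+1}-t_j-t_1|\le(1-\gamma)t_1+2w\le\delta t_1/k .$$
Summing gives $|t_\ell/t_1-\ell|\le\delta$ for all $\ell$, contrary to the assumption. So Theorem 3 applies. ∎

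**11. The examples for Theorem 1(b).** Below, $T$ tends to infinity with all other parameters fixed. We use the expansion $|Tv+p|=T|v|+\langle p,v/|v|\rangle+o(1)$.

For $W\ge1$ put $\kappa=\lceil W/10\rceil$ and
$$Q_N=\{(i\bmod\kappa,\ \lfloor i/\kappa\rfloor):0\le i<N\}.$$
This separated set has width at most $W/10$ and height at most $10N/W$.

*The term $(k-1)w^2n$.* Let $k\ge2$ and $W=w$. Take $Q_{\lfloor n/2\rfloor}$ and $Q_{\lceil n/2\rceil}+(T,0)$. Put $t_k=T-w/2$, and $t_\ell=\lceil2kw\rceil+(\ell-1)w$ for $\ell<k$. Since $t_{k-1}\le\frac32t_1$, (H) holds. All pairs between the two sets are edges.

Within either set, two rows are completely joined if their distance is an integer in $[t_1,t_1+(k-1.1)w]$. There are at least $(k-1.1)w$ such integers, all at most $4kw$. If $n\ge Ckw^2$, then each set has at least $n/(3\kappa)\ge8kw$ full rows. So the excess is at least
$$(k-1.1)w\cdot\kappa^2\cdot\frac n{6\kappa}=\Omega\big((k-1)w^2n\big).$$

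*The term $k^4w^4/\delta$.* Let $k\ge3$, $W=\lfloor k/3\rfloor w\ge kw/5$ and $3\le n\le W^2/(400\delta)$. Put
$$\lambda=\max\{2,\ 200n\sqrt\delta/W^2\},$$
so that $\lambda\sqrt\delta\le1/2$. Take a triangle $xyz$ with horizontal side $xz$, whose angles $\alpha$ at $x$ and $\beta$ at $z$ satisfy
$$\tan(\alpha/2)=\sqrt\delta/\lambda,\qquad\tan(\beta/2)=\lambda\sqrt\delta .$$
Let $a=|yz|$, $b=|xy|$ and $c=|xz|$. Then $b/a=\sin\beta/\sin\alpha\ge0.8\lambda^2>2$, and $c>b$ because $\alpha<\beta<\pi/3$. The identity $\tan(\alpha/2)\tan(\beta/2)=(a+b-c)/(a+b+c)$ gives $c<(1-\delta)(a+b)$.

Cover each of the three intervals of length $W$ centred at $aT$, $bT$, $cT$ by $\lfloor k/3\rfloor$ consecutive intervals of length $w$. Choose any remaining $t_\ell$ larger than $2t_{\ell-1}+2w$. The inequalities $2a<b<c<(1-\delta)(a+b)$ imply (H) for large $T$.

Place a set $Q_{\lfloor n/2\rfloor}$ at $Tx$. Divide the other points as evenly as possible between two sets of the same type, placed at $Ty$ and $Tz$. Since $(10n/W)\sin\alpha\le W/10$, every point of the first set is adjacent to every point of the other two. This gives $\lfloor n^2/4\rfloor$ edges.

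Cut the other two sets into groups of $\lceil W/(10\sin\beta)\rceil$ consecutive rows. Corresponding groups are completely joined, and a full group has at least
$$\frac{W^2}{200\lambda\sqrt\delta}=\min\Big\{\frac{W^2}{400\sqrt\delta},\ \frac{W^4}{40000\,n\delta}\Big\}$$
points. So the excess is
$$\Omega\big(\min\{n^2,\ nW^2/\sqrt\delta,\ W^4/\delta\}\big)=\Omega\big(\min\{n^2,\ k^4w^4/\delta\}\big).$$
If $n\le W^2/(400\sqrt\delta)$, then one group can hold all $n$ points. Three sets of nearly equal size then give $\lfloor n^2/3\rfloor$ edges, as used in Remark 1. ∎

**12. The examples for Theorem 2 and Remark 3.** For Theorem 2 we take two vertical columns of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ points, at a large distance $t_k=T$. All pairs between the columns will be edges.

*Short intervals.* Use spacing $1$ and $t_j=5^{j-1}$ for $j<k$. Then (H) holds for every $\delta$, and the excess is at least $(k-1)n-O_k(1)$.

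For the exact value, use spacing $3$ and $t_j=f(j)$ for $j<k$, where $f(x)=3x-wx^2/k^2$. The function $f$ increases on $[0,2k]$. Let $i\le j<l<k$. If $l>i+j$, then $t_l>t_i+t_j+2$. If $l\le i+j$ and $\delta<w/(3k^2)$, then
$$t_l\le f(i+j)=t_i+t_j-2ijw/k^2<(1-\delta)(t_i+t_j),$$
because $t_i+t_j\le6ij$. So (H) holds. Since $3j\in[t_j,t_j+w]$, the excess is at least $\sum_{j=1}^{k-1}(n-2j)=(k-1)(n-k)$.

*Unit intervals.* Again use spacing $1$ and $t_j=5^{j-1}$ for $j<k$. Replace the left column by the zigzag
$$p_i=\Big(-\tfrac{\sqrt3}2(i\bmod2),\ \tfrac i2\Big).$$
The distances between the columns still lie in $[T,T+1]$. The distances from $p_i$ to $p_{i+1},\dots,p_{i+4}$ lie in $[1,2]$. For an integer $t\ge2$, the distances from $p_i$ to $p_{i+2t},p_{i+2t+1},p_{i+2t+2}$ lie in $[t,t+1]$.

Up to $O_k(1)$ edges in total, the zigzag therefore has $3k-2$ edges per point, and the straight column has $2k-2$. So the excess is at least $(5k/2-2)n-O_k(1)$. This completes the proof of Theorem 2. ∎

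For $k=2$, $t_1=1$ and $w>3/5$, the zigzag $\big(-\frac35(i\bmod2),\frac45i\big)$ gives in the same way an excess of at least $3n/2-O(1)$. So Theorem 2(a) fails for these $w$.

Finally, the configuration in Problem 3 of [EMP3] consists of $k$ columns of nearly equal size and spacing $1$. Consecutive columns are at distance $T$, and $t_1=1$, $t_{j+1}=jT$. Replacing the leftmost column by the zigzag $(p_i)$ keeps all edges between different columns, and doubles the number of edges inside that column, up to $O(1)$. This gives $(1-1/k)n^2/2+(2+2/k)n-O_k(1)$ pairs, as stated in Remark 3.
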